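\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[linesnumbered,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{subproblem}[theorem]{Subproblem}

\newcommand{\OO}{\tilde{O}}
\newcommand{\Thr}{\textsc{Threshold}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\etal}{\emph{et al.}}

\title{Simpler and Faster Algorithms for Reverse Shortest Path\\
in Unit-Disk Graphs and Related Problems:\\
Binary Search over Monotone Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Huang (SoCG'25) gave a randomized $\OO(n^{9/8})$-time algorithm for
reverse shortest path in unweighted unit-disk graphs. It combines distance
selection, interval shrinking, bifurcation, a grid with heavy and light cells,
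and a dynamic program. We replace all of these by one short recursion around
breadth-first search. The new algorithm is deterministic. It takes
$\OO(n^{9/8})$ time with eight levels of recursion, and $n^{1+o(1)}$ time with
more. The same recursion gives $n^{1+o(1)}$ time for unweighted disk graphs,
segment proximity graphs, and discrete Fr\'echet distance with one-sided
shortcuts. For the other problems in their paper, on weighted graphs and on
terrains, we recover their bounds by a short argument with a single random
sample.
\end{abstract}

\section{Introduction}

Many geometric optimization problems ask for the smallest value $r^*$ accepted
by a fast decision algorithm. Megiddo's \emph{parametric search}~\cite{Meg83}
finds $r^*$ by following the execution of that algorithm at the unknown optimum.
The overhead is small when the algorithm can be parallelized. For the problems
below, the known near-linear decision algorithms are breadth-first search (BFS),
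Dijkstra's algorithm, or a greedy scan, and all previous optimization algorithms
lose a polynomial factor.\footnote{We work in the real RAM. The notation $\OO$
suppresses polylogarithmic factors and $O^*$ suppresses subpolynomial ones.
``W.h.p.'' means with probability $1-O(n^{-c})$ for any desired constant $c$.}

\paragraph{Reverse shortest path in unweighted unit-disk graphs.}
Let $P$ be a set of $n$ points in the plane, let $\delta$ be Euclidean distance,
and let $G_r$ join $p,q\in P$ whenever $\delta(p,q)\le r$. Given $s,t\in P$ and
$\lambda$, we seek the least $r^*\ge0$ for which $t$ is within $\lambda$ hops of
$s$ in $G_{r^*}$. Cabello and Jej\v{c}i\v{c}~\cite{CJ15} observed that distance
selection gives an $\OO(n^{4/3})$ bound. The exponent was lowered to $5/4$ by
Wang and Zhao~\cite{WZ23}, to $6/5$ by Kaplan \etal~\cite{KKSS23}, and to $9/8$
by Chan and Huang~\cite{CH25}. To our knowledge this is still the best bound;
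see~\cite{KSS26} for a recent account.

\paragraph{Disks, segments, and terrains.}
The objects of $P$ may instead be disks~\cite{KKSS23} or pairwise disjoint
segments~\cite{AKKS24}, with $\delta$ the distance between two objects. They may
also be points on a \emph{1.5-dimensional terrain}, that is, an $x$-monotone
polygonal chain~\cite{KSS24}. Then $\delta(p,q)$ is the least common height at
which the tops of towers at $p$ and $q$ see each other, and $n$ counts the
terrain's vertices too. Chan and Huang obtain $O^*(n^{6/5})$ time for disks, and
$\OO(n^{8/7})$ time for terrains and for segments of polynomial spread.

\paragraph{Weighted unit-disk and disk graphs.}
Here an edge is weighted by the distance between the two centers (or between the
two disks), and $\lambda$ bounds the weight of the path. The bounds
in~\cite{CH25} are $\OO(n^{8/7})$ for unit disks and $O^*(n^{6/5})$ for general
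disks.

\paragraph{Discrete Fr\'echet distance with one-sided shortcuts.}
Two frogs traverse point sequences $P=\langle p_1,\dots,p_{|P|}\rangle$ and
$Q=\langle q_1,\dots,q_{|Q|}\rangle$ of total length $n$, from the first points
to the last. They jump forward one frog at a time, and only the frog on $P$ may
skip points. We minimize the largest distance between them. Ben Avraham
\etal~\cite{AFKKS15} solved this in $O^*(n^{6/5})$ time, and Chan and Huang in
$\OO(n^{8/7})$ time.

\subsection{The Shrink-and-Bifurcate Technique}

All the bounds in~\cite{CH25} use a two-stage technique from~\cite{AFKKS15}.
The first stage shrinks an interval around $r^*$ until it contains about $L$
pairwise distances. Chan and Huang do this by distance selection between random
subsets, using logarithmically many pairs of sampling rates. The second stage,
bifurcation, advances the decision algorithm by a block of steps at a time. It
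explores the ways the block can run and asks the decision algorithm which is
right. This costs $\OO(n\sqrt L)$, and Har-Peled~\cite{HP25} showed that the
bound is essentially tight if the possible executions form an arbitrary tree.
Balancing the stages gives the exponent $8/7$.

To reach $9/8$, Chan and Huang build a grid by parametric search and contract
its heavy cells. They shrink the interval for the remaining distances, bifurcate
to estimate the BFS levels, and remove the error by dynamic programming.

\subsection{New Results}

We reprove all of Chan and Huang's bounds for these problems, and improve four of
them.

\begin{enumerate}
\item Our main result is a short proof of their $\OO(n^{9/8})$ theorem in a
stronger form: the problem has a deterministic $n^{1+o(1)}$-time algorithm
(Theorem~\ref{thm:udg}). The proof occupies Sections~\ref{sec:search}
and~\ref{sec:bfs}. Its only outside ingredient is a dynamic closest-pair
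structure, which is used to run BFS.

The executions of BFS do not form an arbitrary tree, because raising $r$ can
only enlarge the ball reached after a given number of levels. As a result, each
possible run of a block is identified by a small integer \emph{score}, and we
can binary search over scores rather than enumerate runs. Finding the least $r$
that attains a given score is the same kind of problem on a shorter run, so we
solve it recursively.

The recursion also gives $n^{1+o(1)}$ time for unweighted disk graphs, for
segments of any spread, and for the Fr\'echet problem (Theorem~\ref{thm:more}).

\item For weighted graphs and terrains we match their bounds without improving
them (Section~\ref{sec:rest}). We use ordinary distance selection inside one
random sample, followed by a single loop. That section is independent of the
others.
\end{enumerate}

Several ingredients are borrowed. Simulation in blocks is from~\cite{AFKKS15}.
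Kaplan \etal~\cite{KKSS23} already run BFS with dynamic proximity structures and
undo its steps by inverse updates. Nesting one parametric search in another goes
back to~\cite{Meg83}. Section~\ref{sec:rest} keeps Chan and Huang's idea of
sampling objects and calling selection as a black box, and its loop is a
one-sided form of bifurcation. What we add is the recursive search over scores,
and the degree argument that makes one sampling rate enough.

\section{Searching in a Monotone Process}\label{sec:search}

We first describe the recursion without reference to geometry.

A \emph{process} is a set of states in which each state $v$ has a value
$c(v)\in[0,\infty]$, a yes-successor, and a no-successor. A \emph{step} with
parameter $r\in[0,\infty)$ asks whether $c(v)\le r$ and goes to the
corresponding successor. Let $Y_i(v,r)$ be the number of yes answers in the
first $i$ steps of the run from $v$ with parameter $r$. The process is
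\emph{monotone} if $Y_i(v,r)$ is nondecreasing in $r$ for all $v$ and $i$.

We store only the current state. A \emph{move} reads its value, goes to a
successor, or undoes the latest step not yet undone.

\begin{subproblem}[Threshold]\label{prb:threshold}
We are given a state $v$ of a monotone process, an integer $m$, and a property
$\Pi(r)$. The property can be read off the $m$-step run from $v$ with parameter
$r$ in $O(m)$ time, and once true it stays true as $r$ increases. Find the least
$\rho\ge0$ with $\Pi(\rho)$, or return $\rho=\infty$ if there is none.
\end{subproblem}

Let $C$ be the finite set consisting of $0$ and the finite values of all states
within $m$ steps of $v$. The run changes only when $r$ reaches an element of
$C$. Thus $\rho$ is well defined and lies in $C\cup\{\infty\}$.

\subsection{Scores}

Define the \emph{score} of an $m$-step run by
\[
  \Phi_m(v,r)\;=\;\sum_{i=1}^m Y_i(v,r)\;\in\;\{0,1,\dots,m^2\}.
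\]

\begin{lemma}\label{lem:score}
In a monotone process, $\Phi_m(v,r)$ is nondecreasing in $r$, and two parameters
with the same score have the same $m$-step run from $v$.
\end{lemma}

\begin{proof}
For $r\le r'$ we have $Y_i(v,r)\le Y_i(v,r')$ for each $i$. If the sums are
equal, then so are all the terms, and the terms determine the answers.
\end{proof}

\subsection{The Recursion}

Fix an integer $b\ge2$ and let $m$ be a power of $b$.
Algorithm~\ref{alg:threshold} traces the run for a parameter just below $\rho$,
in $b$ blocks. Every call undoes its steps before it returns.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Thr(v,m,\Pi)$}\label{alg:threshold}
\lIf{$\Pi(0)$}{\Return $0$}
\lIf{$m=1$}{\Return $c(v)$ if it is finite and satisfies $\Pi$, and $\infty$
otherwise}
$w\gets v$ and $m'\gets m/b$\;
\For{each of $b$ blocks}{
  Binary search for the largest $j\in\{0,\dots,m'^2\}$ such that $\theta_j$ is
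  finite and $\Pi(\theta_j)$ is false, where each probe computes
  $\theta_j=\Thr\bigl(w,\,m',\,\text{``$\Phi_{m'}(w,r)\ge j$''}\bigr)$\;
  Advance $w$ by $m'$ steps with parameter $\theta_j$\;
}
\Return the smallest value answered no while advancing $w$ (or $\infty$ if there
is none)\;
\end{algorithm}

\paragraph{Correctness.}
We use induction on $m$. The first two lines are clearly correct, so assume
$\rho>0$ and $m>1$. Let $x$ be the largest element of $C$ below $\rho$. We claim
that $w$ follows the run from $v$ with parameter $x$.

Suppose this holds at the start of a block. By Lemma~\ref{lem:score}, the
recursive calls are instances of Subproblem~\ref{prb:threshold}, and their
answers lie in $C\cup\{\infty\}$. Hence
\[
  \theta_j\text{ is finite and }\Pi(\theta_j)\text{ is false}
  \iff \theta_j<\rho
  \iff \theta_j\le x
  \iff \Phi_{m'}(w,x)\ge j .
\]
The binary search therefore finds $j=\Phi_{m'}(w,x)$. For this $j$ we have
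$j\le\Phi_{m'}(w,\theta_j)\le\Phi_{m'}(w,x)=j$. By Lemma~\ref{lem:score}, the
block runs identically with $\theta_j$ and with $x$, which proves the claim.

Let $c$ be the value returned. It exceeds $x$ and lies in $C\cup\{\infty\}$, so
$c\ge\rho$. Every $r\in[x,c)$ has the same run as $x$ and thus violates $\Pi$,
so $\rho\ge c$.

\paragraph{Running time.}
Let the top call have $m=b^h$. Each binary search makes at most
$\ell=O(\log b^h)$ probes, where $\ell\ge2$. A probe consists of a recursive
call and an evaluation of $\Pi$. The evaluation takes $O(m)$ moves: back up from
$w$ to $v$, run $m$ steps, undo them, and retrace the path to $w$. The number of
moves thus satisfies
\[
  M(1)=O(1),\qquad M(m)\le b\ell\,\bigl(M(m/b)+O(m)\bigr),
\]
which gives $M(b^h)=O(b^{h+1}\ell^h)$. The remaining work obeys the same bound.

For an arbitrary length $N\ge2$ and an integer $1\le h\le\log_2N$, take
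$b=\lceil N^{1/h}\rceil\le2N^{1/h}$ and extend the run to $b^h$ steps. Then
$\ell=O(\log N)$, and the cost is $N^{1+1/h}\cdot O(\log N)^h$. The best choice
is $h\approx\sqrt{\log N/\log\log N}$.

\begin{theorem}\label{thm:search}
For every fixed integer $h\ge1$, Subproblem~\ref{prb:threshold} on runs of
length $N$ can be solved deterministically with $O(N^{1+1/h}\log^hN)$ moves and
additional time. It can also be solved with
$N\,2^{O(\sqrt{\log N\log\log N})}$ moves and additional time.
\end{theorem}

\section{Reverse Shortest Path in Unweighted Unit-Disk Graphs}

\subsection{BFS as a Monotone Process}\label{sec:bfs}

A state is a partition $(A,B,U)$ of $P$ into \emph{active}, \emph{waiting}, and
\emph{unvisited} points. Its value is the distance of the closest pair
$(p,q)\in A\times U$, or $\infty$ if there is no pair.\footnote{Ties between
pairs are broken by one fixed symbolic perturbation of the input. The value is
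the unperturbed distance.} A yes transfers $q$ from $U$ to $B$. A no exchanges
$A$ and $B$.

\paragraph{Correctness.}
Consider the run with parameter $r$ from any state $(A,B,U)$. Divide it into
\emph{phases}, each ending with a no. A phase visits exactly the unvisited
points that have an active neighbor in $G_r$. Let $X_i\subseteq U$ be the set
visited in the first $i$ phases, and let $\Gamma_r(S)$ be the set of neighbors
of $S$ in $G_r$.

When a phase $i\ge2$ begins, the waiting points have just been active, so they
have no unvisited neighbors. It would therefore make no difference if all points
visited so far were active. Thus
\begin{equation}\label{eq:balls}
  X_1=U\cap\Gamma_r(A),\qquad
  X_i=X_{i-1}\cup\bigl(U\cap\Gamma_r(A\cup B\cup X_{i-1})\bigr)\quad(i\ge2).
\end{equation}
By induction, each $X_i$ can only grow with $r$. For $1\le j\le i$, the first
$i$ steps contain at least $j$ yes answers if and only if at least $j$ yes
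answers precede the $(i-j+1)$-th no. This says that $|X_{i-j+1}|\ge j$. Hence
the process is monotone.

Now start from $(\{s\},\emptyset,P\setminus\{s\})$, assuming without loss of
generality that $s\ne t$ and $\lambda\le n$. By~\eqref{eq:balls},
$X_i\cup\{s\}$ is the set of points within $i$ hops of $s$. So $r^*$ is the
threshold of the property ``$t\in X_\lambda$''. There are fewer than $n$ yes
answers in all, so the first $2n$ steps determine this property.

\paragraph{Running time.}
We use the following standard data structure.

\begin{fact}[Chan~\cite{Chan20}]\label{fact:bcp}
The closest red--blue pair among at most $n$ red and blue points in the plane
can be maintained deterministically, under insertions and deletions, in
$O(\log^4n)$ amortized time per update.
\end{fact}

Keep one such structure for $(A,U)$ and one for $(B,U)$. A yes takes two
deletions and one insertion. A no swaps the two structures. To undo a step we
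perform the inverse updates, so the amortized bound covers undoing as well.
After $\OO(n)$ initialization, each move takes $\OO(1)$ amortized time, and
Theorem~\ref{thm:search} applies with $N=2n$.

\begin{theorem}\label{thm:udg}
Reverse shortest path in unweighted unit-disk graphs can be solved
deterministically in $\OO(n^{1+1/h})$ time for every fixed integer $h\ge1$, and
in $n\,2^{O(\sqrt{\log n\log\log n})}=n^{1+o(1)}$ time.
\end{theorem}

The case $h=8$ gives the theorem of Chan and Huang.

\subsection{Other Applications}

\paragraph{Disks and segments.}
Geometry entered the proof only through Fact~\ref{fact:bcp}. For any distance
function, Eppstein~\cite{Epp95} reduces dynamic bichromatic closest pairs to
dynamic nearest neighbors, with an $O(\log^2n)$ amortized overhead.
Nearest-neighbor structures with polylogarithmic expected amortized time per
insertion, deletion, and query are known in the following two settings.
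\begin{itemize}
\item Points in the plane under additively weighted Euclidean
distance~\cite{KMRSS20}. This covers disks, since the distance between two disks
is the distance between their centers minus both radii, truncated at zero.
\item Pairwise disjoint segments, where the queries come from a pairwise
disjoint family of segments and each query misses the segments currently
stored~\cite{AKKS24}. All our segments come from the disjoint family $P$, and
queries are of the color opposite to the stored segments.
\end{itemize}
The proof of Theorem~\ref{thm:udg} thus gives $n^{1+o(1)}$ expected time in both
cases. Restarting whenever twice this bound is exceeded makes it hold w.h.p., at
the cost of a logarithmic factor.

\paragraph{Fr\'echet distance.}
We use a greedy decision algorithm, as in~\cite{AFKKS15}. The states are pairs
$(i,j)$ of positive integers. Let
\[
  c(i,j)=\max\{\delta(p_i,q_j),\,\delta(p_i,q_{j+1})\}
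\]
if $i\le|P|$ and $j<|Q|$, and $c(i,j)=\infty$ otherwise. This is the distance
needed for the jump from $q_j$ to $q_{j+1}$ while the other frog sits at $p_i$.
A value $r$ is feasible exactly when it is at least $\delta(p_1,q_1)$ and
$\delta(p_{|P|},q_{|Q|})$, and there are indices $i_1\le\dots\le i_{|Q|-1}$ with
$c(i_j,j)\le r$ for all $j$.

Let a yes increment $j$ and a no increment $i$. The run from $(1,1)$ chooses
each $i_j$ as small as possible, so the indices exist if and only if it reaches
$j=|Q|$ within $n$ steps. To see monotonicity, take two runs from a common state
with parameters $r\le r'$. If their yes counts agree after some number of steps,
they are in the same state, and a yes for $r$ is also a yes for $r'$. So the
first count never overtakes the second. We apply Theorem~\ref{thm:search} and
return the maximum of the threshold and the two endpoint distances.

\begin{theorem}\label{thm:more}
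Reverse shortest path in unweighted disk graphs, and in proximity graphs of
disjoint segments of any spread, has a Las Vegas algorithm that takes
$n^{1+o(1)}$ time w.h.p. The discrete Fr\'echet distance with one-sided
shortcuts can be computed deterministically in $n^{1+o(1)}$ time, for any
distance function that can be evaluated in constant time.
\end{theorem}

\section{Weighted Graphs and Terrains}\label{sec:rest}

For the remaining problems we do not know a monotone process with fast moves. We
treat them in the following setting.

\begin{subproblem}\label{prb:general}
Let $\delta\ge0$ be a symmetric function on pairs from a set $P$ of at most $n$
objects. Find an unknown real $r^*\ge0$, given the following tools:
\begin{enumerate}
\item[(i)] an algorithm that decides whether $r^*\le r$ in $\OO(n)$ expected
time, and reads $r$ only through tests ``$\delta(p,q)\le r$?'';\footnote{Other
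comparisons between $r$ and $\delta(p,q)$ take this form if we run the algorithm
infinitesimally above $r$.}
\item[(ii)] a way to list all values $\delta(p,\cdot)$ for a given $p$ in
$\OO(n)$ time;
\item[(iii)] a way to select the value of any given rank among the pairs of a
set $R\subseteq P$ in $\OO(|R|^\beta+n)$ expected time, for a constant
$\beta>1$.
\end{enumerate}
\end{subproblem}

\subsection{One Sample Suffices}

Assume $r^*>0$, which takes one decision to check, and let $k\le n$ be a
positive integer. We simulate one copy of the decision algorithm, with its
random bits fixed, in blocks of $\lceil n/k\rceil$ machine instructions. A block
is undone by logging its writes.

We maintain bounds $r<r^*\le u$ and a machine state $v$ that is reached by all
inputs in $[r,u)$. For $x\in[r,u)$, let $\nxt(x)$ be the minimum of $u$ and the
values answered no when one block is run from $v$ with input $x$. All inputs in
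$[x,\nxt(x))$ run this block identically. Put $\nxt(u)=u$.

To \emph{search} a set of values means to raise $r$ to the largest of them in
$(r,r^*)$, if there is one. This is a binary search with $O(\log n)$ decisions.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Sample and sweep}\label{alg:sweep}
$r\gets0$, $u\gets\infty$, $v\gets$ the initial state\;
Put each object in $R$ independently with probability $1/k$, and search the
values of the pairs in $R$\;
\While{$v$ is not a halting state}{
  $r_0\gets r$, and $r_i\gets\nxt(r_{i-1})$ for $i=1,\dots,k$\;
  Binary search for the largest $i$ with $r_i<r^*$, and set $r\gets r_i$\;
  \eIf{$i<k$}{
    $u\gets r_{i+1}$, and advance $v$ by one block with input $r$\;
  }{
    Record the $k$ tested pairs that gave the values $r_1,\dots,r_k$\;
    Search $\delta(p,\cdot)$ for each $p$ that is now, for the first time, in at
    least $k$ recorded pairs\;
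  }
}
\Return $u$\;
\end{algorithm}

\paragraph{Correctness.}
Raising $r$ preserves the invariant. So does advancing $v$, since then
$r_i<r^*\le r_{i+1}=\nxt(r_i)$. At the end, every input in $[r,u)$ is rejected,
just as $r$ is. Hence $u=r^*$.

\paragraph{Running time.}
A round of the loop either advances or records. Apart from the searches of
$\delta(p,\cdot)$, it takes $\OO(n)$ expected time. The state $v$ follows the
run for inputs just below $r^*$, so the expected number of advancing rounds is
$\OO(k)$. We claim that, with probability at least $1/6$, the choice of $R$
forces fewer than $k$ recording rounds.

Call a set of $k^2$ pairs \emph{sparse} if all its values are below $r^*$ and no
object is in more than $2k$ of its pairs. Recorded pairs have increasing values
below $r^*$. No pair containing $p$ is recorded once $\delta(p,\cdot)$ has been
searched, so $p$ is in fewer than $2k$ of them. Thus $k$ recording rounds would
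produce a sparse set whose values all exceed the value of $r$ after line~2.

If there is no sparse set, the claim follows. Otherwise, before drawing $R$, fix
a sparse set $F$ whose smallest value is as large as possible. Let $Z$ count the
pairs of $F$ contained in $R$. Then $\mathbb E[Z]=1$. Two pairs of $F$ are
equal, share one object, or are disjoint, so
\[
  \mathbb E[Z^2]\le k^2\cdot k^{-2}+k^2\cdot4k\cdot k^{-3}+k^4\cdot k^{-4}=6 .
\]
By Cauchy--Schwarz, $\Pr[Z>0]\ge1/6$. When $Z>0$, line~2 raises $r$ to at least
the smallest value of $F$. By the choice of $F$, no sparse set then lies
entirely above $r$. This proves the claim.

By Markov's inequality, with probability at least $1/12$ the set $R$ is as in
the claim and also has size at most $12n/k$. Then fewer than $k^2$ pairs are
recorded, so at most $2k$ sets $\delta(p,\cdot)$ are searched. The expected
total time, given such an $R$, is
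\[
  \OO\bigl((n/k)^\beta+kn\bigr).
\]
We restart whenever twice this bound is exceeded. W.h.p.\ $O(\log n)$ trials
suffice. Finally, take $k=\lceil n^{(\beta-1)/(\beta+1)}\rceil$.

\begin{theorem}\label{thm:general}
Subproblem~\ref{prb:general} has a Las Vegas algorithm that takes
$\OO(n^{2\beta/(\beta+1)})$ time w.h.p. If (iii) holds with $O^*$ in place of
$\OO$, then so does this bound.
\end{theorem}

\subsection{Applications}

\begin{theorem}\label{thm:rest}
Reverse shortest path has Las Vegas algorithms that w.h.p.\ take $\OO(n^{8/7})$
time in weighted unit-disk graphs and in visibility graphs over 1.5-dimensional
terrains, and $O^*(n^{6/5})$ time in weighted disk graphs.
\end{theorem}

\begin{proof}
For weighted unit-disk and disk graphs, with either kind of weight, Kaplan
\etal~\cite{KKSS23} implement Dijkstra's algorithm in $\OO(n)$ time so that $r$
is compared only with values $\delta(p,q)$. This is (i), and (ii) is immediate.
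Selection among the pairs of $m$ points takes $\OO(m^{4/3})$ expected
time~\cite{AASS93}, and among the pairs of $m$ disks it takes $O^*(m^{3/2})$
expected time~\cite{KKSS23}. Appendix~\ref{sec:terrain} checks the three
requirements for terrains, with $\beta=4/3$. Now apply
Theorem~\ref{thm:general}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AASS93} P.~K. Agarwal, B.~Aronov, M.~Sharir, and S.~Suri.
Selecting distances in the plane. \emph{Algorithmica}, 9:495--514, 1993.

\bibitem{AE99} P.~K. Agarwal and J.~Erickson.
Geometric range searching and its relatives. In \emph{Advances in Discrete and
Computational Geometry}, pages 1--56. AMS, 1999.

\bibitem{AKKS24} P.~K. Agarwal, H.~Kaplan, M.~J. Katz, and M.~Sharir.
Segment proximity graphs and nearest neighbor queries amid disjoint segments.
In \emph{Proc.\ ESA}, pages 7:1--7:20, 2024.

\bibitem{AFKKS15} R.~Ben Avraham, O.~Filtser, H.~Kaplan, M.~J. Katz, and
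M.~Sharir. The discrete and semicontinuous Fr\'echet distance with shortcuts via
approximate distance counting and selection. \emph{ACM Trans.\ Algorithms},
11(4), Article~29, 2015.

\bibitem{CJ15} S.~Cabello and M.~Jej\v{c}i\v{c}.
Shortest paths in intersection graphs of unit disks. \emph{Comput.\ Geom.},
48(4):360--367, 2015.

\bibitem{Chan20} T.~M. Chan.
Dynamic geometric data structures via shallow cuttings.
\emph{Discrete Comput.\ Geom.}, 64:1235--1252, 2020.

\bibitem{CH25} T.~M. Chan and Z.~Huang.
Faster algorithms for reverse shortest path in unit-disk graphs and related
geometric optimization problems: Improving the shrink-and-bifurcate technique.
In \emph{Proc.\ SoCG}, Article~32, 2025. arXiv:2504.06434.

\bibitem{Epp95} D.~Eppstein.
Dynamic Euclidean minimum spanning trees and extrema of binary functions.
\emph{Discrete Comput.\ Geom.}, 13:111--122, 1995.

\bibitem{HP25} S.~Har-Peled.
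Bifurcation: How to explore a tree. arXiv:2510.01939, 2025.

\bibitem{KKSS23} H.~Kaplan, M.~J. Katz, R.~Saban, and M.~Sharir.
The unweighted and weighted reverse shortest path problem for disk graphs.
In \emph{Proc.\ ESA}, pages 67:1--67:14, 2023. arXiv:2307.14663.

\bibitem{KMRSS20} H.~Kaplan, W.~Mulzer, L.~Roditty, P.~Seiferth, and M.~Sharir.
Dynamic planar Voronoi diagrams for general distance functions and their
algorithmic applications. \emph{Discrete Comput.\ Geom.}, 64:838--904, 2020.

\bibitem{KSS24} M.~J. Katz, R.~Saban, and M.~Sharir.
Near-linear algorithms for visibility graphs over a 1.5-dimensional terrain.
In \emph{Proc.\ ESA}, pages 77:1--77:17, 2024.

\bibitem{KSS26} M.~J. Katz, R.~Saban, and M.~Sharir.
Efficient algorithms for the bottleneck path problem in geometric graphs.
In \emph{Proc.\ MFCS}, Article~31, 2026. arXiv:2608.04203.

\bibitem{Mat93} J.~Matou\v{s}ek.
Range searching with efficient hierarchical cuttings.
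\emph{Discrete Comput.\ Geom.}, 10:157--182, 1993.

\bibitem{Meg83} N.~Megiddo.
Applying parallel computation algorithms in the design of serial algorithms.
\emph{J.~ACM}, 30(4):852--865, 1983.

\bibitem{WZ23} H.~Wang and Y.~Zhao.
Reverse shortest path problem for unit-disk graphs. \emph{J.~Comput.\ Geom.},
14(1), 2023. arXiv:2104.14476.

\end{thebibliography}

\appendix
\section{Visibility Graphs over 1.5-Dimensional Terrains}\label{sec:terrain}

We check the requirements of Subproblem~\ref{prb:general}. Note that
$\delta(p,q)$ is the greatest height of the terrain above the segment $pq$.

\paragraph{Decision.}
Like Chan and Huang, we use the $\OO(n)$-time decision algorithm of Katz, Saban,
and Sharir~\cite{KSS24}. Their $\OO(n)$-time preliminary stage finds an interval
containing $r^*$ within which every critical value of this algorithm has the
form $\delta(p,q)$. We initialize $r$ and $u$ to the ends of that interval. This
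suffices, since Algorithm~\ref{alg:sweep} records only values strictly between
$r$ and $u$.

\paragraph{Listing.}
For a fixed $p$, sweep $q$ away from $p$ in each direction, maintaining the
upper hull of the terrain between them. Each $\delta(p,q)$ is found by one
binary search on the hull. The total time is $O(n\log n)$.

\paragraph{Selection.}
We follow the divide-and-conquer of~\cite{KSS24,CH25}. Split $R$ evenly by a
vertical line and recurse on both sides. Write $p(x)$ for the point $p$ raised
by $x$. Let $\ell_p(x)$ be the line through $p(x)$ that touches from above the
part of the terrain between $p$ and the splitting line. For a given $x$,
sweeping outward from the splitting lines with an upper hull gives all these
tangents in $\OO(n)$ time per level of recursion.

For $p$ and $q$ on opposite sides, $\delta(p,q)\le x$ if and only if $q(x)$ is
on or above $\ell_p(x)$ and $p(x)$ is on or above $\ell_q(x)$. For $x>0$, the
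same holds with all inequalities strict. Membership of $\delta(p,q)$ in a given
interval is therefore a Boolean combination of four point--line comparisons.

Multi-level halfplane range searching~\cite{Mat93,AE99} represents the pairs
satisfying such a condition as edge-disjoint bicliques, in $\OO(|R|^{4/3})$
time. So in $\OO(|R|^{4/3}+n)$ time we can count the pairs with values in an
interval and draw one uniformly at random. Quickselect with these random pivots
finds any given rank in $O(\log n)$ expected rounds. Hence $\beta=4/3$.

\end{document}
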